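\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\PPP{\mathcal P}
\def\QQQ{\mathcal Q}
\def\NNN{\mathcal N}
\def\TTT{\mathcal T}
\def\Mod{\mathrm{Mod}}
\def\PMod{\mathrm{PMod}}
\def\Rat{\mathrm{Rat}}
\def\ep{\varepsilon}

\title{On the number of root-finding algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
McMullen proved that no purely iterative root-finding algorithm is generally convergent in degree $d\geq4$. We show that a short list of algorithms succeeds where a single one cannot: there are $2d-3$ algorithms such that every polynomial of degree $d$ with simple roots is solved by one of them, from almost every starting point. If $d$ is prime, at least $d-2$ algorithms are needed, already on a compact set of polynomials, and on compact sets $d$ always suffice. The method also gives the degenerating families of bad polynomials for the relaxed Newton method that were conjectured by Sutherland.

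\vspace{0.1cm}
\noindent{\bf Keywords and phrases}: purely iterative algorithm, general convergence, Newton flow, hyperbolic rational map, braid group.

\vspace{0.1cm}
\noindent{\bf AMS(2020) Subject Classification}: 37F10, 65H04, 55R80.
\end{abstract}

\section{Introduction}

The oldest general method for finding a root of a polynomial $p$ is to iterate a rational map built from its coefficients, such as the Newton map $z-p(z)/p'(z)$. In every degree $d\geq3$, Newton's method fails on an open set of polynomials and starting points. Smale \cite{Sm85} asked whether some other formula does better. McMullen \cite{Mc87} found one for cubics and proved that none exists for $d\geq4$. He later traced the failure to the braiding of the roots \cite{Mc88}.

The known ways around this theorem change the kind of algorithm. One may use complex conjugation (Shub--Smale \cite{SS}), towers of iterations (Doyle--McMullen \cite{DM}, which work exactly for $d\leq5$), several variables (Crass \cite{Cr}, Ueno \cite{Ue}), or random step sizes (Sumi \cite{Su}). One may also give up general starting points and choose them carefully (Hubbard--Schleicher--Sutherland \cite{HSS}). Here we keep Smale's algorithms and ask how many of them are needed.

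Fix $d\geq3$. Let $\PPP_d$ be the space of monic polynomials of degree $d$, and $\PPP_d^*$ the subset of those with simple roots. A \emph{purely iterative algorithm} is a rational map $p\mapsto T_p$ from $\PPP_d$ to the space $\Rat_k$ of rational maps of some degree $k\geq2$. We say that $T$ \emph{solves} $p_0\in\PPP_d^*$ if, for all $p$ in a neighborhood of $p_0$,
\begin{enumerate}
\item $T$ is regular at $p$, with $T_p\in\Rat_k$; and
\item the basins of those roots of $p$ which are attracting fixed points of $T_p$ have dense union in $\overline\C$.
\end{enumerate}
For $K\subseteq\PPP_d^*$, let $N(K)$ be the least number of algorithms such that each $p\in K$ is solved by at least one of them. Put $N(d):=N(\PPP_d^*)$.

McMullen's results say that $N(3)=1$ and $N(d)\geq2$ for $d\geq4$. We know of no better lower bound in the literature, and of no upper bound. Even the finiteness of $N(d)$ does not follow from compactness: every neighborhood of $z^d$ carries the whole braid group, so the obstruction of \cite{Mc88} reappears at arbitrarily small scales. The goal of this paper is to show that $N(d)$ is finite and at most linear in $d$, and that linear growth cannot be avoided.

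The starting point is the \emph{relaxed Newton map} $N_{h,p}(z)=z-hp(z)/p'(z)$, which is Euler's approximation to the Newton flow. For a fixed polynomial and small $h$, its dynamics is governed by that flow; see Flexor--Sentenac \cite{FS}. We need a step size that does not depend on the polynomial, however closely its roots are clustered.

\begin{proposition}\label{pro:newton}
For every $\eta>0$ there is $h_0=h_0(d,\eta)>0$ with the following property. Suppose that the arguments of the $d-1$ critical values of $p\in\PPP_d^*$ differ pairwise by at least $\eta$ modulo $2\pi$. If $0<h<h_0$, then every critical orbit of $N_{h,p}$ converges to a root of $p$.
\end{proposition}

To reach every polynomial, we replace $p$ by auxiliary rational functions whose critical values can be moved independently at all scales. Write
\[s_j(z):=\sum_{p(\alpha)=0}(z-\alpha)^{-j},\qquad W:=d!-1.\]
Each $s_j$ is a constant multiple of a derivative of $p'/p$. Let $\QQQ$ be the vector space of complex polynomials $Q(x_1,\ldots,x_d)$ that are homogeneous of weight $W$, where $x_j$ has weight $j$. For $Q\in\QQQ$ and $h>0$, define
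\begin{equation}\label{eq:algorithm}
T^{Q,h}_p(z):=z+h\,\frac{q(z)}{q'(z)},\qquad q:=Q(s_1,\ldots,s_d).
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:upper}
We have $N(d)\leq 2d-3$ for every $d\geq3$. More precisely, there are $Q_1,\ldots,Q_{2d-3}\in\QQQ$ and $h_0>0$ such that, for $0<h<h_0$, every $p\in\PPP_d^*$ is solved by one of the algorithms $T^{Q_i,h}$. The corresponding map $T_p^{Q_i,h}$ is hyperbolic, and Lebesgue almost every orbit converges to a root of $p$.
\end{theorem}

In the other direction, McMullen's bound can be raised from $2$ to $d-2$ in prime degree.

\begin{theorem}\label{thm:lower}
If $d$ is prime, there is a compact set $K\subseteq\PPP_d^*$ with $N(K)\geq d-2$. In particular, $d-2\leq N(d)\leq 2d-3$.
\end{theorem}

The proof combines McMullen's braiding theorem with the cohomological method that Smale \cite{Sm87} and Vassiliev \cite{Va} used to count branchings in computation trees. Their results do not apply directly, because an iterative algorithm need not single out a root continuously: McMullen's cubic algorithm treats the three roots symmetrically.

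On compact sets, Theorem \ref{thm:lower} is sharp up to an additive constant.

\begin{theorem}\label{thm:compact}
For every $d\geq3$ and every compact $K\subseteq\PPP_d^*$, we have $N(K)\leq d$.
\end{theorem}

We do not determine $N(d)$ exactly, and for composite $d$ we do not improve the lower bound $2$. We expect the following.

\begin{conj}
$N(d)\to\infty$ as $d\to\infty$.
\end{conj}

Finally, Proposition \ref{pro:newton} has a consequence for Newton's method itself. Call $p$ \emph{bad} for $N_h$ if $N_{h,p}$ has an attracting cycle other than a root. Sutherland \cite{Sut} conjectured that a polynomial which is bad for $N_1$ can be joined, through polynomials bad for $N_h$, to one with a degenerate Newton flow. We prove this with degeneracy understood as in the last sentence below. The surgery that changes $h$ goes back to von Haeseler and Kriete \cite{HK}; the point here is the limit $h\to0$.

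\begin{theorem}\label{thm:bad}
Let $p_1\in\PPP_d$ be bad for $N_1$. There is a continuous path $(p_h)_{0\leq h\leq1}$ in $\PPP_d$ such that $p_h$ is bad for $N_h$ when $h>0$, the roots of $p_0$ are not all equal, and the arguments of two critical values of $p_h$ have a common limit as $h\to0$. In particular, $p_0$ has a multiple root or two critical values of the same argument, counted with multiplicity.
\end{theorem}

\noindent{\bf Organization of the paper.}

Section 2 collects the results that we quote and describes degenerating polynomials by trees.

Section 3 is the analytic core. It shows that, for small steps, the roots capture all critical orbits, and it proves Proposition \ref{pro:newton}.

Section 4 proves Theorem \ref{thm:upper} by a transversality argument and a dimension count.

Sections 5, 6 and 7 prove Theorems \ref{thm:compact}, \ref{thm:lower} and \ref{thm:bad}, respectively.

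\section{Preliminary}

\subsection{Hyperbolic maps}
A rational map is \emph{hyperbolic} if each critical orbit converges to an attracting cycle. This is an open condition in $\Rat_k$, and it implies that the attracting basins form an open set of full measure. Moreover, every attracting cycle attracts a critical point. See \cite{Mil} for these facts, which give the following criterion.

\begin{lemma}\label{lem:hyperbolic}
Let $T$ be regular at $p_0\in\PPP_d^*$, and suppose that $T_p$ fixes the roots of $p$ for all $p$ near $p_0$. If the roots of $p_0$ are attracting and every critical orbit of $T_{p_0}$ converges to one of them, then $T$ solves $p_0$, and almost every orbit of $T_{p_0}$ converges to a root.
\end{lemma}

\subsection{Braids and mapping classes}\label{sec:braids}
We refer to \cite{FaM} for the following facts. The space $\PPP_d^*$ is aspherical and has the homotopy type of a finite complex. Its fundamental group is the braid group $B_d$, which is torsion-free. Let $PB_d$ be the pure braid group.

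Let $\Mod$ be the mapping class group of the sphere with $d$ marked points, $\PMod$ its pure subgroup, and $\TTT$ its Teichm\"uller space. The group $\PMod$ is torsion-free and acts freely on $\TTT$. Forgetting $\infty$ gives a homomorphism $\rho:B_d\to\Mod$. By the Birman exact sequence, $\ker\rho\subseteq PB_d$ is an extension of a free group by the center $\Z$. Hence $\ker\rho$ has cohomological dimension at most $2$.

\begin{theorem}[McMullen \cite{Mc88}]\label{thm:braiding}
Let $f_\lambda$ be a holomorphic family of rational maps of degree at least $2$ over a connected complex manifold. Let $A_\lambda$ be a continuously varying finite set of attracting fixed points, whose basins have dense union for every $\lambda$. Then the monodromy of $A_\lambda$ along any loop, as a mapping class of $(\overline\C,A_\lambda)$, has finite order, or is reducible, or fixes a point of $A_\lambda$.
\end{theorem}

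\begin{theorem}[Cohen--Lusk \cite{CL}; see also \cite{BLZ}]\label{thm:index}
Let $d$ be an odd prime, $G\subseteq S_d$ the group generated by a $d$-cycle, and $\pi$ its preimage in $B_d$. Then the map $H^{d-1}(G;\F_d)\to H^{d-1}(\pi;\F_d)$ is nonzero.
\end{theorem}

\subsection{Degenerating polynomials and trees}\label{sec:trees}
The following is the usual description of colliding points by a tree of rescalings, as in Fulton--MacPherson \cite{FuM}.

Let $p_n\in\PPP_d^*$ be a sequence, and label the roots of each $p_n$ by $1,\ldots,d$. We pass to subsequences freely. A \emph{vertex} will be a set of labels. The \emph{top vertex} is the set of all labels, and the \emph{leaves} are the singletons; all vertices other than leaves are \emph{interior}.

Given an interior vertex $v$, choose two roots with labels in $v$ at maximal distance. Let $\varphi_{v,n}(\zeta)=b_{v,n}+r_{v,n}\zeta$ be the affine chart sending $0,1$ to these roots. In this chart, the roots with labels in $v$ converge to the points of a finite set $a^v\supseteq\{0,1\}$. Labels with the same limit form a \emph{child} of $v$. We give each point of $a^v$ the cardinality of the corresponding child as its \emph{weight}, and repeat the construction for each child. For a leaf $w$, let $b_{w,n}$ be the corresponding root and put $r_{w,n}=0$.

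We say that $p_n$ \emph{converges to the tree} so obtained. The following properties are immediate.
\begin{enumerate}
\item If $n_v=\#a^v$, then $\sum_v(n_v-1)=d-1$, summing over the interior vertices.
\item If $w$ is a child of $v$, then $r_{w,n}/r_{v,n}\to0$, and $\varphi_{v,n}^{-1}(b_{w,n})$ tends to the corresponding point of $a^v$.
\item In the chart $\varphi_{v,n}$, the roots with labels outside $v$ tend to $\infty$.
\item If $v\neq w$ and $E\subseteq\C\setminus a^v$, $E'\subseteq\C\setminus a^w$ are compact, then $\varphi_{v,n}(E)$ and $\varphi_{w,n}(E')$ are disjoint for large $n$.
\end{enumerate}

For a child $w$ of $v$, abbreviate $b=b_{w,n}$, $r=|r_{w,n}|$ and $R=|r_{v,n}|$. The \emph{$\delta$-neck} of $w$ and its \emph{error function} are
\[A_n(\delta):=\{z\neq b:\ r/\delta\leq|z-b|\leq\delta R\},\qquad
\ep_n(z):=\frac{r}{|z-b|}+\frac{|z-b|}{R}.\]
The roots with labels in $w$ lie within distance $r$ of $b$, and all others lie at distance at least a constant times $R$. So, for a small fixed $\delta_0$, on $A_n(\delta_0)$ we have
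\begin{equation}\label{eq:neck}
\begin{split}
s_j(z)&=\#w\cdot(z-b)^{-j}\bigl(1+O(\ep_n(z))\bigr)\qquad(1\leq j\leq d),\\
p_n(z)&=c_n(z-b)^{\#w}\bigl(1+O(\ep_n(z))\bigr),
\end{split}
\end{equation}
where $c_n\neq0$ and the implied constants do not depend on $n$.

\section{Capture of the critical orbits}

Suppose that $p_n$ converges to a tree. Let $q_n$ be rational functions which vanish at $\infty$ and whose poles are exactly the roots of $p_n$.

\begin{definition}[tame sequence]\label{def:tame}
The sequence $q_n$ is \emph{tame} if the following conditions hold.
\begin{itemize}
\item[(T1)] For each interior vertex $v$ there are numbers $c_{v,n}>0$ such that $c_{v,n}\,q_n\circ\varphi_{v,n}\to g_v$ locally uniformly on $\C\setminus a^v$. Here $g_v$ is rational, vanishes at $\infty$, and has $a^v$ as its set of poles. The function $g_vg_v'$ has only simple zeros in $\C\setminus a^v$. The zeros of $g_v'$ in $\C\setminus a^v$ are called the \emph{saddles} of $v$.
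\item[(T2)] The number $\nu$ of zeros of $q_n$ in $\C$, counted with multiplicity, is the sum of the corresponding numbers for the $g_v$.
\item[(T3)] For each child $w$ there is an integer $\kappa\geq1$ such that, on the $\delta_0$-neck of $w$ and uniformly in $n$,
\[q_n(z)=c_n(z-b)^{-\kappa}\bigl(1+O(\ep_n(z))\bigr),\qquad c_n\neq0.\]
\item[(T4)] Let $w\subseteq v$ be interior vertices, $\sigma$ a saddle of $v$, and $\sigma'$ a saddle of $w$. If $g_w(\sigma')/g_v(\sigma)$ is a positive real number, then $w=v$ and this number is $1$.
\end{itemize}
\end{definition}

\begin{proposition}\label{pro:capture}
Let $q_n$ be tame, let $h_n>0$ tend to $0$, and put $T_n(z)=z+h_nq_n(z)/q_n'(z)$. For large $n$, the map $T_n$ has degree $d+\nu$, the roots of $p_n$ are attracting fixed points, and every critical orbit converges to a root.
\end{proposition}

The map $T_n$ is Euler's method for the vector field $q_n/q_n'$, along which $|q_n|$ increases and $\arg q_n$ is constant. An orbit may take arbitrarily long, even measured in flow time, to reach a root. The next two lemmas show that $\arg q_n$ nevertheless changes very little along it.

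\begin{lemma}[leaving a saddle]\label{lem:saddle}
Let $\psi_n\to\psi$ be holomorphic near $\sigma$, with $\psi'(\sigma)=0$ and $\psi''(\sigma)\neq0$. Let $h_n>0$ tend to $0$, and put $F_n(\zeta)=\zeta+h_n/\psi_n'(\zeta)$. Then $F_n$ has two distinct critical points tending to $\sigma$. For each of them, along a subsequence, suitable iterates converge to a point $\zeta$ at which $\psi(\zeta)-\psi(\sigma)$ is real and positive.
\end{lemma}

\begin{proof}
Write $h=h_n$. Let $\sigma_n\to\sigma$ be the zero of $\psi_n'$, and put $y(\zeta)=\psi_n(\zeta)-\psi_n(\sigma_n)$. Fix a small $\delta>0$. On $|\zeta-\sigma_n|\leq2\delta$, the function $\psi_n''$ is bounded, and
\[|\psi_n'(\zeta)|\asymp|\zeta-\sigma_n|,\qquad|y(\zeta)|\asymp|\zeta-\sigma_n|^2.\]
If $|\zeta-\sigma_n|\leq\delta$ and $|y(\zeta)|\geq h$, then $|F_n(\zeta)-\zeta|=O(\sqrt h)$. Taylor's formula then gives
\begin{equation}\label{eq:step}
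|y(F_n(\zeta))-y(\zeta)-h|\leq Ch^2/|y(\zeta)|,
\end{equation}
with $C\geq1$ independent of $n$.

In the coordinate $x$ defined by $\zeta=\sigma_n+x\sqrt{h/\psi_n''(\sigma_n)}$, the maps $F_n$ converge to $x+1/x$ locally uniformly on $\C^*$, and $y/h\to x^2/2$. So $F_n$ has critical points tending to $x=\pm1$. The orbits of $\pm1$ under $x+1/x$ are real and tend to $\pm\infty$. Hence a fixed number of iterations takes either critical point to a point $\zeta_0$ with
\[\operatorname{Re}y(\zeta_0)\geq2Ch,\qquad\operatorname{Im}y(\zeta_0)=o(h).\]

Put $\zeta_j=F_n^j(\zeta_0)$. By \eqref{eq:step} and induction, $\operatorname{Re}y(\zeta_j)\geq(2C+j/2)h$ until the orbit leaves the disk $|\zeta-\sigma_n|\leq\delta$. It therefore leaves within $O(1/h)$ steps, and the errors in \eqref{eq:step} add up to $O(h\log(1/h))$. Any limit $\zeta$ of the exit points satisfies $|\zeta-\sigma|=\delta$, and $\psi(\zeta)-\psi(\sigma)$ is real, nonnegative and nonzero.
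\end{proof}

\begin{lemma}[crossing a neck]\label{lem:neck}
Assume (T3). There is a constant $C$ such that the following holds for all small $\delta$ and all large $n$. Let $z$ lie in the $\delta$-neck of $w$. If $w$ is a leaf, the $T_n$-orbit of $z$ converges to the root $b$. Otherwise it contains a point $z'$ with
\[r/\delta\leq|z'-b|\leq2r/\delta,\qquad|\arg q_n(z')-\arg q_n(z)|\leq C\delta.\]
\end{lemma}

\begin{proof}
Write $h=h_n$. By (T3) and Cauchy's estimate on disks of radius $|z-b|/2$, we have $q_n/q_n'=-\kappa^{-1}(z-b)(1+O(\ep_n))$ on the neck. Thus
\begin{equation}\label{eq:linear}
\frac{T_n(z)-b}{z-b}=1-\frac h\kappa+O(h\,\ep_n(z)).
\end{equation}
Since $\ep_n\leq2\delta$ on the neck, each step multiplies $|z-b|$ by a factor between $1-2h/\kappa$ and $1-h/(2\kappa)$. This settles the case of a leaf, where $r=0$.

If $r>0$, let $z=z_0,\ldots,z_l=z'$ be the orbit up to its last point before it leaves the neck. Summing two geometric series gives $\sum_jh\,\ep_n(z_j)=O(\delta)$. The main term of \eqref{eq:linear} is real and positive, so $\arg(z_j-b)$ changes by $O(\delta)$ in total. Now apply (T3) at $z$ and at $z'$.
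\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:capture}]
It suffices to obtain the conclusion along a subsequence of any given subsequence.

\smallskip\noindent\emph{I. Locating the critical points.}
Let $g$ be a rational function vanishing at $\infty$, with $e$ distinct zeros and poles in $\C$. Then $g'/g$ has $e$ simple poles and a simple zero at $\infty$, so it has $e-1$ zeros in $\C$.

By (T1), (T2), Hurwitz's theorem and property (4) of trees, the zeros of $q_n$ in $\C$ are simple. Hence $T_n$ has degree $k:=d+\nu$. At a pole of $q_n$ of order $\kappa$, the map $T_n$ has a fixed point of multiplier $1-h_n/\kappa$, so the roots are attracting.

The total number of saddles is $\sum_v(n_v-1)+\nu=k-1$. Near a saddle of $v$, apply Lemma \ref{lem:saddle} to $\psi_n=\log(c_{v,n}q_n\circ\varphi_{v,n})$; then $F_n$ is $T_n$ written in the chart $\varphi_{v,n}$. We find two critical points for each saddle. These are all the $2k-2$ critical points of $T_n$.

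\smallskip\noindent\emph{II. Following the flow.}
Fix one of these critical points, attached to a saddle $\sigma$ of $v_0$, and put $\theta=\arg g_{v_0}(\sigma)$. By (T4), there is $\eta>0$ such that $\arg g_w(\sigma')$ is at distance more than $\eta$ from $\theta$ for every saddle $\sigma'$ of every $w\subsetneq v_0$. Choose a small $\delta$ with $C\delta<\eta/d$ in Lemma \ref{lem:neck}.

Suppose that suitable iterates of the critical point converge, in the chart of $v\subseteq v_0$, to a point $\zeta\in\C\setminus a^v$ with $g_v(\zeta)\neq0$. Suppose also that one of the following holds:
\begin{itemize}
\item[(a)] $v=v_0$ and $g_v(\zeta)/g_v(\sigma)$ is real and greater than $1$;
\item[(b)] $v\subsetneq v_0$ and $|\arg g_v(\zeta)-\theta|\leq\eta$.
\end{itemize}
By Lemma \ref{lem:saddle}, case (a) occurs at the start.

The trajectory $\zeta(t)$ of $g_v/g_v'$ starting at $\zeta$ satisfies $g_v(\zeta(t))=e^tg_v(\zeta)$. Since $g_v(\infty)=0$, it can stop in finite time only by reaching a saddle. This is excluded by (T4) in case (a), and by the choice of $\eta$ in case (b). So it exists for all $t\geq0$ and converges to a pole of $g_v$, which corresponds to a child $w$ of $v$.

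By (T1) and the convergence of Euler's method on compact time intervals, each point $\zeta(t)$ is again a limit of iterates of the critical point. Taking $t$ large, we see that the critical orbit enters the $\delta$-neck of $w$ at a point where $\arg q_n=\arg g_v(\zeta)+o(1)$.

\smallskip\noindent\emph{III. Passing to the next scale.}
If $w$ is a leaf, the orbit converges to a root by Lemma \ref{lem:neck}. Otherwise the same lemma gives iterates which, along a subsequence, converge in the chart of $w$ to a point $\zeta'$ with $1/\delta\leq|\zeta'|\leq2/\delta$. As $\delta$ is small, $\zeta'$ is neither a zero nor a pole of $g_w$. Moreover,
\[|\arg g_w(\zeta')-\arg g_v(\zeta)|\leq\eta/d.\]
The orbit crosses fewer than $d$ necks, so the accumulated error never exceeds $\eta$. Thus (b) holds at $w$, and we may repeat Step II until a leaf is reached.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:newton}]
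Otherwise there are counterexamples $(p_n,h_n)$ with $h_n\to0$. We may assume that $p_n$ converges to a tree. Put $q_n=1/p_n$, so that $T_n=N_{h_n,p_n}$. Along a subsequence, the convergence in (T1) holds with
\[g_v(\zeta)=\lambda_v\prod_i(\zeta-a_i^v)^{-k_i},\qquad|\lambda_v|=1,\]
where the $k_i$ are the weights. Condition (T2) is trivial, and (T3) is \eqref{eq:neck}.

A saddle $\sigma$ of multiplicity $m$ is the limit of $m$ critical points of $p_n$, and $\arg g_v(\sigma)$ is the limit of $\arg q_n$ at each of them. So the hypothesis on critical values shows that the saddles are simple and that distinct saddles have distinct arguments. This completes (T1) and gives (T4). Proposition \ref{pro:capture} now yields a contradiction.
\end{proof}

\section{The number of algorithms: the upper bound}

\subsection{Regularity at one scale}
A \emph{configuration} is a set $a=\{a_1,\ldots,a_n\}\subseteq\C$, $n\geq2$, with positive integer weights $k_i$ of sum at most $d$. For $Q\in\QQQ$, put
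\[s_j^a(z)=\sum_ik_i(z-a_i)^{-j},\qquad q_a=Q(s_1^a,\ldots,s_d^a).\]
We call $Q$ \emph{regular} for $a$ if
\begin{itemize}
\item[(R1)] $Q(k,\ldots,k)\neq0$ for $k=1,\ldots,d$;
\item[(R2)] $q_aq_a'$ has only simple zeros in $\C\setminus a$;
\item[(R3)] $s_1^a$ and $q_a'$ have no common zero in $\C\setminus a$.
\end{itemize}
By (R1), the function $q_a$ has a pole of order $W$ at each $a_i$ and a zero of order $W$ at $\infty$. Hence it has $(n-1)W$ zeros in $\C$.

The weight $W=d!-1$ is chosen for the next lemma. If $a$ has a rotational symmetry of order $k\geq3$, a weight divisible by $k$ would force a multiple saddle at the center. With our weight, $q_a$ generically has a simple zero there instead.

\begin{lemma}\label{lem:regular}
For each configuration $a$, the regular $Q$ contain a nonempty Zariski open subset of $\QQQ$.
\end{lemma}

\begin{proof}
We drop the index $a$ and put $L=d!=W+1$. We claim that for each $z\in\C\setminus a$ there is $Q\in\QQQ$ with $q'(z)\neq0$. Note that $s_j'=-js_{j+1}$. Also, by Vandermonde's determinant, $d$ consecutive terms of the sequence $s_1(z),s_2(z),\ldots$ cannot all vanish.

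Suppose $s_1(z)=0$, and let $j\leq d$ be the least index with $s_j(z)\neq0$. Then $Q=x_{j-1}x_j^{L/j-1}$ has weight $W$, and
\[q'(z)=-(j-1)s_j(z)^{L/j}\neq0.\]
Suppose $s_1(z)\neq0$, and let $j\leq d+1$ be the least index $j\geq2$ with $s_j(z)\neq0$. If $j=2$, take $Q=x_1^W$. If $j\geq3$, take $Q=x_{j-1}x_1^{L-j}$, for which
\[q'(z)=-(j-1)s_j(z)s_1(z)^{L-j}\neq0.\]
This proves the claim.

So the linear system $\{q':Q\in\QQQ\}$ has no base point in $\C\setminus a$. By Bertini's theorem, its general member has only simple zeros there and does not vanish at the finitely many zeros of $s_1$. The linear system $\{q\}$ contains $s_1^W$, so its base points are zeros of $s_1$. The general $q$ has simple zeros away from the base points by Bertini's theorem, and at the base points because $q'\neq0$ there. Finally, (R1) excludes finitely many hyperplanes.
\end{proof}

\subsection{Transversality between scales}
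A \emph{marked tree} $\tau$ consists of a tree of subsets of $\{1,\ldots,d\}$ as in Section \ref{sec:trees}, together with the following data at each interior vertex $v$:
\begin{itemize}
\item a configuration $a^v\supseteq\{0,1\}$, indexed by the children of $v$ and weighted by their cardinalities;
\item a complex number $\lambda_v$ of modulus $1$, with $\lambda_v=1$ at the top vertex.
\end{itemize}
There are finitely many combinatorial types. Those marked trees of a given type with $V$ interior vertices form a real semialgebraic set of dimension
\begin{equation}\label{eq:dimension}
\sum_v(2n_v-4)+(V-1)=2d-3-V\leq2d-4.
\end{equation}
We call $Q$ \emph{transverse} to $\tau$ if it is regular for every $a^v$ and the functions $g_v:=\lambda_vq_{a^v}$ satisfy (T4).

\begin{lemma}\label{lem:transverse}
For each marked tree $\tau$, the set of $Q\in\QQQ$ that are not transverse to $\tau$ has empty interior.
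\end{lemma}

\begin{proof}
Write $q_v$ and $s_j^v$ for the functions associated with $a^v$. By Lemma \ref{lem:regular}, we may work in a small ball of $\QQQ$ on which $Q$ is regular for every $a^v$. There the saddles are holomorphic functions of $Q$, and their number is constant.

Fix $w\subseteq v$ and saddles $\sigma$ of $v$ and $\sigma'$ of $w$. Consider the holomorphic function
\[\Phi(Q)=q_w(\sigma')/q_v(\sigma).\]
If $\Phi$ is not constant, it is an open map, so the set where $\lambda_w\Phi/\lambda_v$ is real is nowhere dense. It remains to show that a constant $\Phi$ forces $w=v$ and $|\Phi|=1$.

Differentiate $q_w(\sigma')=\Phi\,q_v(\sigma)$ in a direction $\dot Q\in\QQQ$. Since $\sigma$ and $\sigma'$ are critical points, their motion does not contribute, and we get
\[\dot Q\bigl(s_1^w(\sigma'),\ldots,s_d^w(\sigma')\bigr)=\Phi\,\dot Q\bigl(s_1^v(\sigma),\ldots,s_d^v(\sigma)\bigr).\]
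Take $\dot Q=x_1^{W-j}x_j$ for $1\leq j\leq d$, and use (R3). With $c=s_1^v(\sigma)/s_1^w(\sigma')$, we obtain
\[\Phi=c^{-W},\qquad s_j^v(\sigma)=c^js_j^w(\sigma')\quad(1\leq j\leq d).\]

Form the list of the numbers $1/(\sigma-a_i^v)$ and the list of the numbers $c/(\sigma'-a_i^w)$. Repeat each entry according to its weight, and add zeros to bring both lists to length $d$. Their first $d$ power sums agree, so the lists agree up to order. Counting nonzero entries gives $\#v=\#w$, hence $v=w$. Furthermore, the affine map $z\mapsto\sigma'+c(z-\sigma)$ permutes $a^v$. This set is finite and has at least two points, so $|c|=1$ and $|\Phi|=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
We first check that \eqref{eq:algorithm} is an algorithm when $Q$ satisfies (R1) and $0<h<1$. We have $q=A/p^W$, where $A$ has degree $(d-1)W$ and its coefficients are polynomials in those of $p$. Then
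\[T_p^{Q,h}(z)=z+\frac{h\,Ap}{A'p-WAp'}.\]
This formula defines a point of $\Rat_k$, $k=d+(d-1)W$, exactly when $Ap$ has simple zeros. The map then fixes the roots of $p$. It also commutes with affine changes of coordinate applied to the roots.

Let $D$ be the real dimension of $\QQQ$, and put $m=2d-3$. The set of pairs $(\tau,Q)$ with $Q$ not transverse to $\tau$ is semialgebraic. By Lemma \ref{lem:transverse}, its fiber over each $\tau$ has dimension at most $D-1$. By \eqref{eq:dimension} and the standard properties of semialgebraic dimension \cite{BCR}, the set
\[\{(\tau,Q_1,\ldots,Q_m):\ \text{no $Q_i$ is transverse to $\tau$}\}\]
has dimension at most $2d-4+m(D-1)<mD$. Its projection to $\QQQ^m$ is therefore nowhere dense. Choose $(Q_1,\ldots,Q_m)$ outside this projection, with each $Q_i$ satisfying (R1). Then every marked tree has a transverse $Q_i$.

Suppose the theorem fails for this choice. Then there are $h_n\to0$ and $p_n\in\PPP_d^*$ such that none of the $T^{Q_i,h_n}$ satisfies the hypotheses of Lemma \ref{lem:hyperbolic} at $p_n$. After affine changes of coordinate and passage to a subsequence, $p_n$ converges to a tree whose top chart is the identity, and the limits
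\[\lambda_v=\lim_n\bigl(|r_{v,n}|/r_{v,n}\bigr)^W\]
exist. This gives a marked tree $\tau$. Let $Q=Q_i$ be transverse to $\tau$, and let $q_n$ be the function \eqref{eq:algorithm} for $Q$ and $p_n$.

We verify that $q_n$ is tame. The functions $r_{v,n}^j\,s_j\circ\varphi_{v,n}$ converge to $s_j^{a^v}$ locally uniformly on $\C\setminus a^v$. By homogeneity,
\[|r_{v,n}|^W\,q_n\circ\varphi_{v,n}\to\lambda_vq_{a^v}.\]
Together with (R1) and (R2), this gives (T1). Condition (T2) holds because $\sum_v(n_v-1)W=(d-1)W$. Condition (T3), with $\kappa=W$, follows from \eqref{eq:neck} and (R1). Condition (T4) is part of transversality.

By Proposition \ref{pro:capture}, for large $n$ the map $T_{p_n}^{Q,h_n}$ has degree $k$, its roots are attracting, and they attract all its critical points. This contradicts the choice of $p_n$.
\end{proof}

\section{The number of algorithms: compact sets}

We first approximate one root by a rational function of the coefficients, using path lifting as in \cite{Sm85}. We then build a map in which that root captures all the free critical points.

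\begin{proof}[Proof of Theorem \ref{thm:compact}]
Let $S_1,\ldots,S_d$ be disjoint open sectors at $0$, each of angle $2\pi/d$. Let $K_j$ be the compact set of $p\in K$ with no critical value in $S_j$. A polynomial has at most $d-1$ critical values, so the $K_j$ cover $K$. We show that one algorithm solves all of $K_j$.

Choose a large $z_0$ with $z_0^d$ on the bisector of $S_j$, so that $p(z_0)\in S_j$ for all $p\in K$. For $p\in K_j$, the segment from $p(z_0)$ to $0$ contains no critical value. Its lift starting at $z_0$ solves
\[\dot z=-p(z_0)/p'(z),\qquad0\leq t\leq1,\]
and ends at a root $\alpha_1(p)$. By compactness, $|p'|$ is bounded below on these lifts. So Euler's method with a large fixed number of steps gives a rational function of $p$, regular on $K_j$, which approximates $\alpha_1$ uniformly to any prescribed accuracy. Adding a constant, we obtain for each $\delta>0$ a rational function $a(p)$, regular on $K_j$, with
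\[\delta/2<|a(p)-\alpha_1(p)|<2\delta\qquad(p\in K_j).\]

Let $\alpha_1,\ldots,\alpha_d$ be the roots of $p$, and define
\[T_p(z)=\frac{\sum_i\alpha_iw_i(z-\alpha_i)^{-2}}{\sum_iw_i(z-\alpha_i)^{-2}},\qquad w_i=\frac1{a(p)-\alpha_i}.\]
This expression is symmetric in the roots, hence rational in the coefficients of $p$. Multiplying by $p^2$ shows that $\deg T_p\leq2d-2$. For small $\delta$, all $w_i$ are finite and nonzero on $K_j$, and each root is a superattracting fixed point.

We claim that, for small $\delta$, Lemma \ref{lem:hyperbolic} applies at every $p\in K_j$. By compactness, it suffices to consider $\delta\to0$ along a convergent sequence of polynomials in $K_j$. Put $\ep=a(p)-\alpha_1$ and $u_i=(z-\alpha_1)^2/(z-\alpha_i)^2$. Then
\begin{equation}\label{eq:limit}
\frac{T_p(z)-\alpha_1}{\ep}=\frac{\sum_{i>1}(\alpha_i-\alpha_1)w_iu_i}{1+\ep\sum_{i>1}w_iu_i}\longrightarrow R:=-\sum_{i>1}u_i,
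\end{equation}
where $R$ is formed with the limiting roots. The convergence is locally uniform on $\overline\C\setminus\{\alpha_2,\ldots,\alpha_d\}$.

The function $R$ has $d-1$ double poles, so it has degree $2d-2$. Applying Hurwitz's theorem to its zeros gives $\deg T_p=2d-2$. Thus $T$ is regular at $p$.

Of the $4d-6$ critical points of $R$, exactly $3d-5$ are not poles. Near them, $T_p$ has $3d-5$ critical points, whose images lie within $O(|\ep|)$ of $\alpha_1$. By \eqref{eq:limit}, we have $|T_p(z)-\alpha_1|\leq|z-\alpha_1|/2$ on a disk of fixed radius around $\alpha_1$. So these critical orbits converge to $\alpha_1$. The remaining $d-1$ critical points are the roots $\alpha_2,\ldots,\alpha_d$. This proves the claim.
\end{proof}

\section{The number of algorithms: the lower bound}

Theorem \ref{thm:lower} is trivial for $d=3$, so let $d\geq5$ be prime. We use the notation of Section \ref{sec:braids}.

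\subsection{Monodromy of a single algorithm}
Call a subgroup $\Lambda\subseteq B_d$ \emph{admissible} if $\rho(\beta)$ has finite order for every $\beta\in\Lambda$ that permutes the roots by a $d$-cycle. Subgroups and conjugates of admissible groups are admissible.

\begin{lemma}\label{lem:irreducible}
A mapping class that permutes the marked points by a $d$-cycle is irreducible.
\end{lemma}

\begin{proof}
Suppose it preserves a nonempty essential multicurve. Then it fixes a vertex or an edge of the dual tree. The corresponding subsurface or curve divides the marked points into at least two blocks, one of which has at least two elements, and these blocks are permuted. This is impossible for a cycle of prime length.
\end{proof}

\begin{lemma}\label{lem:admissible}
If an algorithm $T$ solves every polynomial in a connected open set $U\subseteq\PPP_d^*$, then the image of $\pi_1(U)$ in $B_d$ is admissible.
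\end{lemma}

\begin{proof}
We may assume that some loop in $U$ permutes the roots by a $d$-cycle. Then the covering space
\[\widehat U=\{(p,\alpha):p\in U,\ p(\alpha)=0\}\]
is connected. Let $E\subseteq\widehat U$ be the nonempty set where $\alpha$ is an attracting fixed point of $T_p$.

The set $E$ is open: an attracting fixed point persists under perturbation, and it must remain a root because the basins of the roots are dense. Hence $T_p(\alpha)=\alpha$ on all of $\widehat U$, and the multiplier $\mu=T_p'(\alpha)$ is holomorphic there.

If $E\neq\widehat U$, then $\mu$ is nonconstant and $|\mu|=1$ at a boundary point of $E$. So $\mu$ takes a value $e^{2\pi it}$ with $t$ Diophantine. The resulting Siegel disk contradicts the density of the basins. Therefore all roots are attracting throughout $U$. The lemma follows from Theorem \ref{thm:braiding} and Lemma \ref{lem:irreducible}.
\end{proof}

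Let $G$ and $\pi$ be as in Theorem \ref{thm:index}. Every non-pure element of $\pi$ induces a $d$-cycle.

\begin{lemma}\label{lem:finite}
Let $\Lambda\subseteq\pi$ be admissible and not contained in $PB_d$. Then $\rho(\Lambda)$ has order $d$, and it has exactly one fixed point in $\TTT$.
\end{lemma}

\begin{proof}
Put $H=\rho(\Lambda)$, and take a non-pure $f\in H$. It has finite order, and $f^d$ is pure, so $f$ has order $d$. By Lemma \ref{lem:irreducible}, the group $H$ is irreducible.

Suppose $H$ is infinite. By Ivanov's theorem \cite{Iv}, an infinite irreducible subgroup of $\Mod$ contains a pseudo-Anosov element $g$. By admissibility, $g$ is pure. Let $g^+$ and $g^-$ be its attracting and repelling fixed points in the sphere of projective measured laminations.

We cannot have both $f(g^+)=g^-$ and $f^{-1}(g^+)=g^-$. Indeed, $f^2$ would then fix $g^+$, and so would $f$, since its order is odd. So we may assume $f(g^+)\neq g^-$. Choose a compact neighborhood $V$ of $g^+$ with $g^-\notin f(V)$. For large $n$, the element $g^nf$ maps $V$ onto a proper subset of $V$, so it has infinite order. It is not pure, which contradicts admissibility.

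Thus $H$ is finite. As $\PMod$ is torsion-free, $H\cong G$. Such a group is realized by a rotation of the sphere for which the marked points form one orbit. Its fixed locus in $\TTT$ is the Teichm\"uller space of the quotient sphere with three marked points, which is a single point.
\end{proof}

\subsection{Coverings by admissible sets}

\begin{proposition}\label{pro:cover}
Let $U_1,\ldots,U_m$ be an open cover of $\PPP_d^*$. Suppose that the fundamental group of each component of each $U_i$ has admissible image in $B_d$. Then $m\geq d-2$.
\end{proposition}

\begin{proof}
Assume $m\leq d-3$. All cohomology has coefficients in $\F_d$. Let $u$ be a generator of $H^{d-1}(G)$; we also write $u$ for its pullback to the $\pi$-equivariant cohomology of any $\pi$-space. We show that $u=0$ in $H^{d-1}(\pi)$, contradicting Theorem \ref{thm:index}.

Let $X$ be the universal cover of $\PPP_d^*$, which is contractible. Cover $X$ by the components of the preimages of the $U_i$, and let $\NNN$ be the nerve of this cover. The vertices of a simplex come from distinct $U_i$. Hence $\dim\NNN\leq m-1$, and an element of $\pi$ preserving a simplex fixes its vertices. All stabilizers are admissible. A partition of unity on $\PPP_d^*$ gives a $\pi$-equivariant map $X\to\NNN$. So it is enough to show that $u=0$ in $H^{d-1}_\pi(\NNN)$.

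Let $\NNN_0$ be the subcomplex of simplices whose stabilizer in $\pi$ is not contained in $PB_d$. In the barycentric subdivision of $\NNN$, let $\NNN_1$ be the full subcomplex spanned by the barycenters of the remaining simplices. Let $t:\NNN\to[0,1]$ be the function, affine on each simplex of the subdivision, that equals $0$ on $\NNN_0$ and $1$ on $\NNN_1$. The sets $\{t\leq1/2\}$ and $\{t\geq1/2\}$ deformation retract equivariantly to $\NNN_0$ and $\NNN_1$. Their intersection $\mathcal L$ is a cell complex of dimension at most $m-2$. The Mayer--Vietoris sequence reads
\begin{equation}\label{eq:MV}
H_\pi^{d-2}(\mathcal L)\to H_\pi^{d-1}(\NNN)\to H_\pi^{d-1}(\NNN_0)\oplus H_\pi^{d-1}(\NNN_1).
\end{equation}

\smallskip\noindent\emph{Claim 1. The class $u$ vanishes on $\NNN_1$.}

All stabilizers in $\NNN_1$ are pure, so $G=\pi/PB_d$ acts freely on $\NNN_1/PB_d$. Hence $u$ is pulled back from
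\[H_G^{d-1}(\NNN_1/PB_d)=H^{d-1}(\NNN_1/\pi).\]
This group vanishes because $\dim\NNN_1<d-1$.

\smallskip\noindent\emph{Claim 2. The class $u$ vanishes on $\NNN_0$.}

By Lemma \ref{lem:finite}, the stabilizer of a simplex of $\NNN_0$ has a unique fixed point in $\TTT$. The stabilizer of a face is larger, so it has the same fixed point. We obtain a locally constant equivariant map $\NNN_0\to\TTT$. Give its image $Z$ the discrete topology. Then $u$ is pulled back from $H_\pi^{d-1}(Z)$, which is a product of groups $H^{d-1}(\pi_x)$, where $\pi_x$ is the stabilizer of a point $x\in\TTT$.

Since $\PMod$ acts freely on $\TTT$, we have $\pi_x\cap PB_d=\ker\rho$. So $\pi_x$ is a torsion-free group containing $\ker\rho$ with finite index. By Serre's theorem \cite[VIII.3]{Br}, its cohomological dimension is at most $2$. As $d-1>2$, the claim follows.

\smallskip\noindent\emph{Claim 3. $H_\pi^{d-2}(\mathcal L)=0$.}

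The stabilizer of a cell of $\mathcal L$ fixes a vertex of $\NNN_1$, so it is pure. It also fixes a point of $\NNN_0$, so it lies in some $\pi_x$. It is therefore contained in $\ker\rho$, and has cohomological dimension at most $2$. The spectral sequence of the cell filtration \cite[VII.7]{Br} gives $H_\pi^j(\mathcal L)=0$ for $j>(m-2)+2=m$. This includes $j=d-2$.

\smallskip
The three claims and \eqref{eq:MV} show that $u=0$ in $H_\pi^{d-1}(\NNN)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since $\PPP_d^*$ has the homotopy type of a finite complex, there is a map $r:\PPP_d^*\to\PPP_d^*$, homotopic to the identity, whose image lies in a compact set $K$.

Suppose that $m$ algorithms solve all of $K$, and let $V_i$ be the open set solved by the $i$-th algorithm. The sets $U_i=r^{-1}(V_i)$ cover $\PPP_d^*$. The image in $B_d$ of the fundamental group of a component of $U_i$ is conjugate to a subgroup of the corresponding image for a component of $V_i$. So it is admissible by Lemma \ref{lem:admissible}, and Proposition \ref{pro:cover} gives $m\geq d-2$.
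\end{proof}

\section{Bad polynomials for the relaxed Newton method}

\begin{proof}[Proof of Theorem \ref{thm:bad}]
Let $l$ be the period of an attracting cycle of $N_{1,p_1}$ that is not a root. The point $\infty$ is a repelling fixed point, so the cycle avoids $\infty$ and the zeros of $p_1p_1'$. It therefore persists under small changes of $h$ and $p$. This defines the path on a short interval $[h_1,1]$, with $h_1<1$ and $p_{h_1}\in\PPP_d^*$.

Next we deform the multipliers, as in \cite{HK}. Each root of $p_{h_1}$ has multiplier $\mu=1-h_1\in(0,1)$. In a linearizing coordinate $w$ at a root, the map $w\mapsto w|w|^{t-1}$ conjugates multiplication by $\mu$ to multiplication by $\mu^t$. For $0<h\leq h_1$, choose $t>0$ with $\mu^t=1-h$. Spread the Beltrami coefficient of this map over the basins of all the roots by the dynamics, and extend it by zero.

Solving the Beltrami equation with $0,1,\infty$ fixed gives a continuous family of rational maps $R_h$, each quasiconformally conjugate to $R_{h_1}=N_{h_1,p_{h_1}}$. The map $R_h$ has a repelling fixed point at $\infty$ and exactly $d$ finite fixed points $\alpha_i(h)$, each of multiplier $1-h$. Comparing poles and residues gives
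\[\frac1{z-R_h(z)}=\frac1h\sum_i\frac1{z-\alpha_i(h)}.\]
Thus $R_h=N_{h,p_h}$ for $p_h=\prod_i(z-\alpha_i(h))$, and the extra attracting cycle of period $l$ survives.

It remains to arrange convergence. Let $\Sigma\subseteq\PPP_d$ be the compact semialgebraic set given by $\sum\alpha_i=0$ and $\sum|\alpha_i|^2=1$. After a continuous family of affine changes of coordinate, $p_h\in\Sigma$ for small $h$.

Consider the set of $(p,h)\in(\Sigma\cap\PPP_d^*)\times(0,1)$ for which $N_{h,p}$ has an attracting cycle of period $l$ other than a root. This set is semialgebraic. By Hardt's theorem \cite{BCR}, its projection to $h$ is semialgebraically trivial over some interval $(0,h_2)$. Choose a small $h_3<h_2$, and replace the path on $(0,h_3]$ by a continuous semialgebraic section through $(p_{h_3},h_3)$.

A bounded semialgebraic function has a limit at $0$. Hence $p_h$ converges to some $p_0\in\Sigma$, and the arguments of its $d-1$ critical values converge as well. If their limits were pairwise distinct, Proposition \ref{pro:newton} would show that, for small $h$, all critical orbits of $N_{h,p_h}$ converge to roots. This is impossible, because the extra attracting cycle attracts a critical point.
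\end{proof}

\end{document}
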